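\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wX}{\widetilde X}
\newcommand{\wY}{\widetilde Y}
\newcommand{\wZ}{\widetilde Z}

\begin{document}

\title[Noether--Lefschetz theorem for the degree of irrationality]{A Noether--Lefschetz theorem for the degree of irrationality of surfaces}
\author{Claude}
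\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bastianelli, Cortini and De Poi, a smooth surface of degree $d\geq 5$ in $\PP^3$ has degree of irrationality $d-1$ unless it contains certain rational curves.
We show that all complex projective surfaces follow this pattern.
In any smooth projective family of surfaces, the degree of irrationality takes its generic value on every fiber of minimal Picard number outside a proper closed subset of the base.
Hence it is constructible when the Picard number is constant, and in a family over $\overline{\mathbb Q}$ its generic value is attained over a number field.
The main step is an explicit inequality for a primitive map of surfaces, which bounds the volume of the Galois closure by the geometric genus of the source.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface.
Its \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow \PP^2$.
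It is the two-dimensional counterpart of the gonality of a curve, and Noether's theorem on plane curves has the following analogue.

\begin{theorem}[{Bastianelli--Cortini--De Poi \cite[Theorem 1.3]{BCD}}]\label{theorem BCD}
Let $X\subset \PP^3$ be a smooth surface of degree $d\geq 5$.
If $X$ contains a twisted cubic, or a rational curve of degree $c$ together with a $(c-1)$-secant line, then $\irr(X)=d-2$.
Otherwise $\irr(X)=d-1$.
\end{theorem}

So in this family the degree of irrationality drops only where new curve classes appear, that is, on the Noether--Lefschetz locus.
The proof uses the positivity of the canonical system and the classification of first order congruences of lines.
Neither is available for an arbitrary surface.

The behavior of $\irr$ in families is one of the problems raised in \cite[Section 4]{BDELU} (see also \cite{CM}).
The difficulty is that the degree of a rational map does not bound the linear system defining it.
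Thus the locus where $\irr\leq m$ is a priori only a countable union of locally closed sets.
It is constructible for $m=1$ by Castelnuovo's criterion, but Bejleri, Chen, Church and DeVleming \cite{BCCD} showed that this fails for $m=2$, because of infinitely many Noether--Lefschetz loci of K3 surfaces.
Similarly, Huang, Jiang and Yang \cite{HJY} proved that the degree of irrationality of an abelian surface is determined by its N\'eron--Severi lattice.

Our main result says that, for surfaces of any Kodaira dimension, new curve classes are the only possible cause of a dense set of exceptions.

\begin{theorem}\label{theorem MAIN}
Let $\mathcal X\to T$ be a smooth projective family of surfaces over an irreducible complex variety, with geometric generic fiber $X_{\bar\eta}$.
Then there is a non-empty Zariski open subset $U\subset T$ such that
\[
\irr(X_t)=\irr(X_{\bar\eta})\qquad\text{for every } t\in U \text{ with } \rho(X_t)=\rho(X_{\bar\eta}).
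\]
\end{theorem}

Neither condition on $t$ can be omitted (Example \ref{example SHARP}).
The invariants of $X_{\bar\eta}$ are those of the very general fiber.
Therefore, in any statement about the degree of irrationality of a very general surface, ``very general'' can be replaced by ``general, with minimal Picard number''.
In particular we obtain the following.

\begin{corollary}\label{corollary MAIN}
Let $\mathcal X\to T$ be as above.
\begin{itemize}
\item[(1)] If the Picard number of the fibers is constant, for instance if $p_g=0$, then $t\mapsto \irr(X_t)$ is a constructible function.
\item[(2)] If the family is defined over $\overline{\mathbb Q}$, then the points $t\in T(\overline{\mathbb Q})$ with $\irr(X_t)=\irr(X_{\bar\eta})$ are Zariski dense.
\end{itemize}
\end{corollary}

To prove Theorem \ref{theorem MAIN} we must control all maps of given degree from an arbitrary surface.
We call a dominant rational map $X\dashrightarrow Y$ of degree $m\geq2$ \emph{primitive} if there is no field strictly between $\C(Y)$ and $\C(X)$.
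Every map of degree at least two is a composition of primitive ones, and for these we prove the following.

\begin{theorem}\label{theorem VOLUME}
Let $X\dashrightarrow Y$ be a primitive map of degree $m$ between smooth projective surfaces.
Suppose that its Galois closure is of general type, with minimal model $Z$ and Galois group $G$.
Then one of the following holds:
\begin{itemize}
\item[(1)] $K_Z^2\leq 10^7\,m^{12}\,|G|\,\bigl(p_g(X)+1\bigr)$;
\item[(2)] $Y$ is birational to $B\times \PP^1$ for some curve $B$, in such a way that the components of the general fiber of $X\dashrightarrow B$ have geometric genus at most $10^3m^7$.
\end{itemize}
\end{theorem}

In case (1), once $m$ and $p_g(X)$ are fixed, the map belongs birationally to finitely many families.
In case (2) it is given by a pencil of degree $m$ on the generic fiber of a fibration of bounded genus.

\smallskip
For Theorem \ref{theorem VOLUME} we study the divisors on the Galois closure along which two sheets coincide.
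The Lefschetz trace formula shows that they cannot be very negative.
If $p_g(X)$ is small, this contradicts the Hodge index theorem.
Related ideas appear in Kulikov's use of the Hodge index theorem on fiber products of generic covers \cite{Ku}.
They also appear in the work of Martin \cite{Ma} and of Huang, Jiang and Yang \cite{HJY} on the residual correspondence and the Galois closure of a cubic map from an abelian surface.

The remaining primitive maps need not form bounded families, and here the Picard number enters.
We show that each of them can be replaced by a map from a bounded family with the same target.
This uses the cone theorem in Kodaira dimension zero, descent for curves of genus one, and a version in families of the Mordell--Lang theorem over function fields \cite{Bu,Hr}.
Our proof of the latter adapts the jet argument of Pillay and Ziegler \cite{PZ}.

The open set $U$ is obtained by a compactness argument and is not explicit.
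The method is also limited to surfaces.
Indeed the literal analogue of Theorem \ref{theorem MAIN} is false for fourfolds \cite{HPT}.

\smallskip
In Section \ref{section GALOIS} we prove Theorem \ref{theorem VOLUME}.
Section \ref{section BOUNDED} collects the boundedness results needed for the other maps.
In Section \ref{section IRRATIONALITY} we prove Theorem \ref{theorem MAIN} and Corollary \ref{corollary MAIN}, and we give some examples.

\begin{notation}
Surfaces are smooth, projective and irreducible over an algebraically closed field of characteristic zero, unless otherwise stated.
\emph{Ruled} means birational to $B\times\PP^1$ for a curve $B$.
We write $N^1(X)$ for the lattice of divisors modulo numerical equivalence, and $\rho(X)$ for its rank.
\end{notation}

\section{Galois closures of primitive maps}\label{section GALOIS}

We use the Hodge index theorem in the following form.
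If $A$ is a real divisor class on a surface with $A^2>0$, then
\begin{equation}\label{equation NORM}
\|x\|_A^2:=\frac{2(x\cdot A)^2}{A^2}-x^2
\quad\text{is positive definite, and}\quad
|x\cdot y|\leq\|x\|_A\|y\|_A .
\end{equation}

Keep the notation of Theorem \ref{theorem VOLUME}, and let $H\subset G$ be the subgroup corresponding to $X$.
Choose smooth models and morphisms
\[
\wZ\longrightarrow \wX\longrightarrow \wY\longrightarrow Z/G,
\]
where $\wZ\to Z$ is a $G$-equivariant birational morphism.
Let $R=K_{\wX}-K_{\wY}$ be the effective Jacobian divisor.
We denote a class and its pullbacks by the same symbol.
Intersection numbers are computed on $\wZ$, or on a higher model, and \emph{divided by $|H|$}.
For classes on $\wX$ they are thus the usual ones.

Let $P$ be the pullback of $K_Z$.
It is nef, big and $G$-invariant, and it comes from a nef $\mathbb Q$-divisor on $\wY$.
We set
\[
v:=P^2=K_Z^2/|H|,\qquad h:=p_g(X)+1,\qquad \eps:=\frac1{200\,m^6}.
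\]
Throughout this section we assume that (1) fails.
Then
\begin{equation}\label{equation LARGE}
v>10^7m^{13}h,\qquad\text{and hence}\qquad \eps^2v>250\,h .
\end{equation}

\begin{lemma}\label{lemma RULED}
If $K_{\wY}+\frac\eps2P$ is not pseudoeffective, then $(2)$ holds.
\end{lemma}
\begin{proof}
Run the minimal model program for this divisor.
As $P$ is nef, it contracts only $(-1)$-curves, and it ends with $\PP^2$ or with a $\PP^1$-bundle over a curve $B$.
In the first case the image of $P$ has degree less than $6/\eps$.
Then $v<36m/\eps^2$, against \eqref{equation LARGE}.

In the second case the class $F$ of a fiber satisfies $P\cdot F<4m/\eps=800m^7$.
On $\wZ$ write $F=F_0-\sum\mu_ee$, where $F_0$ comes from $Z$ and the $e$ are the total exceptional divisors of $\wZ\to Z$.
Since $F^2=0$ and $\sum\mu_e\leq\sum\mu_e^2$, we have
\[
K_{\wX}\cdot F\leq K_{\wZ}\cdot F\leq P\cdot F+F_0^2\leq P\cdot F+\frac{(P\cdot F)^2}{v}\leq 801m^7 .
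\]
The bound on the genus follows by adjunction.
\end{proof}

From now on we assume that $K_{\wY}+\frac\eps2P$ is pseudoeffective, and we look for a contradiction.
The divisor $K_{\wX}+\eps P$ is then big.
Its minimal model program gives a birational morphism $\wX\to S$ onto a smooth surface.
The image $Q$ of $P$ on $S$ is nef and big, and so is
\[
N:=K_S+\eps Q .
\]
Moreover $K_{\wX}+\eps P-N$ is effective and exceptional over $S$.
We set
\[
\alpha:=N^2,\qquad \beta:=N\cdot P=N\cdot Q,
\]
and we denote by $b(S)$ the sum of the Betti numbers of $S$.

\begin{lemma}\label{lemma NUMBERS}
The following inequalities hold:
\[
N\cdot R\leq\alpha,\qquad \eps\beta\leq2\alpha,\qquad 60h\leq\alpha\leq3\eps v,\qquad b(S)\leq12h+3\alpha .
\]
\end{lemma}
\begin{proof}
Intersecting $K_{\wX}+\eps P=(K_{\wY}+\frac\eps2P)+\frac\eps2P+R$ with $N$ gives $\alpha\geq\frac\eps2\beta+N\cdot R$.
This proves the first two inequalities.
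As $\beta^2\geq\alpha v$, it also gives $\alpha\geq\eps^2v/4\geq60h$.

Next, $K_S^2=\alpha-2\eps\beta+\eps^2Q^2\geq\alpha-2\eps\beta\geq-3\alpha$, while Noether's formula reads
\[
b(S)=12h-4q(S)-K_S^2 .
\]
Hence $b(S)\leq12h+3\alpha$ and $\alpha\leq12h+2\eps\beta$.
Finally $\beta\leq(K_{\wZ}+\eps P)\cdot P=(1+\eps)v$, so $\alpha\leq3\eps v$ by \eqref{equation LARGE}.
\end{proof}

Let $p_1\colon\wZ\to S$ be the given morphism.
Composing it with the elements of $G$ we obtain $m$ distinct morphisms $p_1,\dots,p_m$.
The group $G$ permutes them faithfully and primitively, and the stabilizer of $p_1$ is $H$.
Let $\Delta\subset S\times S$ be the diagonal.
After further equivariant blow-ups, we may assume that for all $a\neq b$ the subscheme
\[
E_{ab}:=(p_a,p_b)^{-1}(\Delta)\subset\wZ
\]
is an effective Cartier divisor.
We put $N_a:=p_a^*N$, so that $N_a^2=\alpha$ and $N_a\cdot P=\beta$.

\begin{proposition}\label{proposition COINCIDENCE}
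For all $a\neq b$ we have $N_a\cdot E_{ab}\leq\alpha$ and $E_{ab}^2\geq-5\alpha$.
\end{proposition}
\begin{proof}
We may assume $a=1$.
Write $E=E_{1b}$ and $p_b=p_1\circ g$, with $g\notin H$.

Let $\Gamma$ be a component of $E$ not contracted by $p_1$.
Over the generic point of $p_1(\Gamma)$, the map $p_1$ is the quotient by $H$.
So, after multiplying $g$ by an element of $H$, we may assume that $g$ fixes $\Gamma$ pointwise.
Linearizing the inertia group at a general point of $\Gamma$, we find local coordinates in which
\[
p_1(u,w)=(u,w^r),\qquad p_b(u,w)=(u,\xi w^r),
\]
where $\xi\neq1$ is a root of unity.
Thus $\Gamma$ has the same multiplicity $r$ in $E$ and in $p_1^*(p_1(\Gamma))$.
Moreover $\wX\to\wY$ is not locally injective along the strict transform of $p_1(\Gamma)$, which is therefore a component of $R$.
It follows that $N_1\cdot E\leq N\cdot R\leq\alpha$.

For the second inequality, consider the operator $\Phi:=\frac1{|H|}p_{1*}p_b^*$ on $H^*(S,\mathbb R)$, and let $\lambda$ be the alternating sum of its traces.
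By the Lefschetz formula, $|H|\lambda$ is the degree of $(p_1,p_b)^*[\Delta]$.
The excess intersection formula \cite[Theorem 6.3]{Fu} then gives $\lambda=-K_S\cdot E-E^2$.
Since $K_S=N-\eps Q$ with $Q$ nef, we obtain
\begin{equation}\label{equation EXCESS}
-E^2\leq\lambda+N_1\cdot E\leq\lambda+\alpha .
\end{equation}

Let us bound $\lambda$.
The map $p_1^*$ identifies $H^1(S)$, $H^3(S)$ and the orthogonal complement of $N^1(S)$ in $H^2(S)$ with the $H$-invariants of the corresponding spaces for $\wZ$.
There $\Phi$ is $g^*$ followed by the average over $H$.
So it has norm at most one for any $G$-invariant Euclidean metric, and on each of these spaces its trace is at most the dimension in absolute value.

On $N^1(S)_{\mathbb R}$ take an orthogonal basis $Q,u_1,u_2,\dots$ with $u_j^2=-1$.
The classes $p_1^*u_j$ and $p_b^*u_j$ have square $-1$ and lie in the negative definite space $P^\perp$.
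Hence $|u_j\cdot\Phi u_j|\leq1$.
Since $p_1^*Q\cdot P=p_b^*Q\cdot P=Q^2$, inequality \eqref{equation NORM} with $A=P$ bounds the remaining diagonal entry:
\[
\frac{Q\cdot\Phi Q}{Q^2}\leq\frac{2Q^2}{v}\leq\frac{2\beta^2}{\alpha v}\leq\frac{8\alpha}{\eps^2v}.
\]
By Lemma \ref{lemma NUMBERS} and \eqref{equation LARGE}, we conclude that $\lambda\leq12h+3\alpha+8\alpha/250\leq4\alpha$.
The assertion now follows from \eqref{equation EXCESS}.
\end{proof}

On the other hand, the divisors $E_{ab}$ account for all the ramification.

\begin{lemma}\label{lemma RAMIFICATION}
We have $\beta\leq\alpha+\sum_{a\neq b}N_1\cdot E_{ab}$, the sum being over ordered pairs.
\end{lemma}
\begin{proof}
Let $Y'$ be a resolution of $\wZ/G$, and let $Z'\to\wZ$ be the normalization of $Y'$ in $\C(Z)$.
Then $K_{Z'}=K_{Y'}+\sum(e_\Gamma-1)\Gamma$, where $e_\Gamma$ is the order of the cyclic inertia group $I$ of the prime divisor $\Gamma\subset Z'$.

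Suppose $e_\Gamma>1$.
Then $I$ has an orbit of length $l\geq2$ on $\{p_1,\dots,p_m\}$, fixed by the subgroup $I'\subset I$ of order $e_\Gamma/l$.
For $p_a\neq p_b$ in this orbit, the local equations $p_a^*\phi-p_b^*\phi$ of $E_{ab}$ vanish on $\Gamma$ and are $I'$-invariant.
So they vanish to order at least $e_\Gamma/l$.
As there are $l(l-1)\geq l$ such pairs, we get $\sum(e_\Gamma-1)\Gamma\leq\sum E_{ab}$ on $Z'$.

The divisor $K_{Z'}-P$ is effective, whence $\beta\leq K_{Y'}\cdot N_1+\sum N_1\cdot E_{ab}$.
If $X'$ is a smooth model of $X$ dominating $S$ and $Y'$, then $K_{Y'}\cdot N_1\leq K_{X'}\cdot N=K_S\cdot N\leq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem VOLUME}]
By Lemma \ref{lemma RULED}, it suffices to find a contradiction under the assumptions above.
Fix $a\neq b$ and set $\theta:=N_a\cdot N_b$.
Then $\|N_a-N_b\|_P^2=2(\theta-\alpha)$, so $\theta\geq\alpha$.

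Consider the graph on $\{1,\dots,m\}$ whose edges are the $G$-translates of $\{a,b\}$.
It is connected because $G$ is primitive.
The norm $\|\cdot\|_P$ is $G$-invariant, so the triangle inequality gives $\|N_1-N_c\|_P\leq m\|N_a-N_b\|_P$ for every $c$.
Together with \eqref{equation NORM}, this yields
\[
N_1\cdot N_c\leq m^2\theta\qquad\text{and}\qquad N_1\cdot N_c\leq 2\beta^2/v .
\]

Now let $M:=N_a+N_b$, so that $M^2=2\alpha+2\theta$.
By Proposition \ref{proposition COINCIDENCE} and the last two inequalities,
\[
\|E_{ab}\|_M^2\leq\frac{2(2\alpha)^2}{4\alpha}+5\alpha=7\alpha,
\qquad
\|N_1\|_M^2\leq\frac{2\,(2m^2\theta)(4\beta^2/v)}{2\theta}=\frac{8m^2\beta^2}{v}.
\]
Thus $N_1\cdot E_{ab}\leq8m\beta\sqrt{\alpha/v}$.
We also have $\alpha\leq\beta\sqrt{\alpha/v}$ by the Hodge index theorem.
Lemma \ref{lemma RAMIFICATION} then gives $\beta\leq8m^3\beta\sqrt{\alpha/v}$, that is,
\[
\alpha\geq\frac{v}{64m^6}>3\eps v .
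\]
This contradicts Lemma \ref{lemma NUMBERS}.
\end{proof}

\section{Bounded sequences of surfaces}\label{section BOUNDED}

We need to pass from a dense set of fibers to the generic fiber, and ultraproducts are a convenient language for this.
Fix a set of indices $i$ and an ultrafilter on it.
\emph{Statements involving $i$ are meant for all $i$ in some set of the ultrafilter.}
In particular, a quantity taking finitely many values may be assumed independent of $i$.

Let $k$ be the ultrapower of $\C$, an algebraically closed field.
A $k$-point of a complex variety $T$ is the same thing as a sequence $(t_i)$ of complex points.
Any variety $V$ over $k$ is the fiber of a complex family $\mathcal V\to T$ over such a point, and we may take this point to be generic in $T$.
We set $V_i:=\mathcal V_{t_i}$.
The $V_i$ are specializations of $V$ and inherit its constructible properties.
Maps and sheaves specialize in the same way.

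A sequence of complex objects is \emph{bounded} if it arises in this way from an object over $k$.
For projective $V$, subvarieties of $V_i$ of bounded degree form a bounded sequence, since Chow varieties are of finite type.
The same holds for rational maps whose graphs have bounded degree.
For smooth $V$ it holds for line bundles in a fixed numerical class, and, if $V$ is a curve, for subbundles of bounded degree in a bounded vector bundle.

For $K=k(V)$, let $K^*\supset K$ be the ultraproduct of the fields $\C(V_i)$.
Then
\begin{equation}\label{equation REGULAR}
K\text{ is algebraically closed in }K^* .
\end{equation}
Indeed, an irreducible cover of $V$ of degree at least two specializes to irreducible covers of the $V_i$, and these have no rational sections.
For a finite extension $K/K'$ we have $K^*=K\otimes_{K'}K'^*$.

If $X$ is a surface over $k$, specialization embeds $N^1(X)$ into $N^1(X_i)$ with torsion-free cokernel \cite[Proposition 3.6]{MP}.
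A class of $N^1(X)$ which is nef on $X_i$ is nef on $X$, because ampleness is an open condition.

\begin{definition}
A surface $X$ over $k$ is \emph{Picard generic} if $\rho(X_i)=\rho(X)$.
In this case we identify $N^1(X_i)$ with $N^1(X)$.
\end{definition}

\begin{lemma}\label{lemma IMAGE}
If $X$ is Picard generic and $f\colon X\dashrightarrow Y$ is a dominant map of surfaces over $k$, then $Y$ is Picard generic.
\end{lemma}
\begin{proof}
The property is unchanged by blowing up a point, so we may assume that $f$ is a morphism.
For $x\in N^1(Y_i)$ we have $(\deg f)\,x=f_{i*}f_i^*x\in f_*N^1(X)\subset N^1(Y)$.
\end{proof}

We first show that numerical bounds give boundedness up to automorphisms.

\begin{lemma}\label{lemma TRANSLATION}
Let $X$ be Picard generic, and let $X\to B$ be a fibration of genus one with fiber class $F$.
Let $L_i$ be line bundles on $X_i$ with $L_i\cdot F=\nu>0$.
Then there are translations $\sigma_i$ of the generic fiber of $X_i\to B_i$ such that $\sigma_i^*L_i$ agrees on that fiber with a bounded sequence of line bundles.
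\end{lemma}
\begin{proof}
The group $F^\perp/\nu F^\perp$ is finite.
So $L_i\equiv L+\nu x_i$ with $L\in N^1(X)$ fixed and $x_i\in F^\perp$.
A line bundle of class $x_i$ defines a translation of the generic fiber, which pulls $L_i$ back to $L_i-\nu x_i$ there.
\end{proof}

\begin{lemma}\label{lemma CLASSES}
Let $X$ be Picard generic, minimal and not ruled.
Let $L_i\in N^1(X_i)$ be nef classes with $L_i^2$ and $K_{X_i}\cdot L_i$ bounded.
If both numbers vanish, assume that $L_i$ is primitive.
Then there are automorphisms $\sigma_i$ of $X_i$ such that $\sigma_i^*L_i\in N^1(X)$ is independent of $i$.
\end{lemma}
\begin{proof}
If $\kappa(X)=2$, the $L_i$ lie in a finite set by \eqref{equation NORM}.

If $\kappa(X)=1$, then $K_X$ is a positive multiple of the fiber class $F$, so $\nu=L_i\cdot F$ is constant.
For $\nu=0$, the class $L_i$ is the primitive multiple of $F$.
For $\nu>0$, translations extend to automorphisms of $X_i$.
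By Lemma \ref{lemma TRANSLATION} we may thus assume $L_i=L+D_i$, with $L$ fixed and $D_i$ supported on fibers.
The components $\Theta$ of fibers have finitely many classes, independent of $i$, and $0\leq L_i\cdot\Theta\leq\nu$.
By Zariski's lemma these numbers determine $D_i$ up to a multiple of $F$, and $L_i^2$ determines that multiple.

If $\kappa(X)=0$, let $\Pi$ be the image of $\mathrm{Aut}(X)$ in the isometry group of $N^1(X)$.
It acts on the cone spanned by the integral nef classes with a rational polyhedral fundamental domain (\cite{St}, \cite[Theorem 2.1]{Kw}).
In particular $\Pi$ is finitely generated \cite[Section 4]{Lo}.
Specializing a finite set of generators, we see that every element of $\Pi$ is induced by an automorphism of $X_i$.
So we may assume $L_i=\sum_j c_{ij}w_j$ with $c_{ij}\geq0$, where the $w_j$ are finitely many non-zero integral nef classes.
If $L_i^2>0$, then $L_i\cdot w_j\geq1$, and hence $\sum_jc_{ij}\leq L_i^2$.
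If $L_i^2=0$, then $L_i$ is proportional to some $w_j$.
In both cases finitely many classes are left.
\end{proof}

\begin{proposition}\label{proposition RIGID}
Let $X$ be Picard generic, minimal and not ruled.
\begin{itemize}
\item[(a)] If $X'$ is a surface over $k$ and $X'_i$ is birational to $X_i$, then $X'$ is birational to $X$.
\item[(b)] Let $X_i\dashrightarrow B_i$ be pencils whose general members are irreducible of fixed geometric genus $g$.
After composing with automorphisms of $X_i$, they form a bounded sequence.
\end{itemize}
\end{proposition}
\begin{proof}
(a) We may assume that $X'$ is minimal, so there are isomorphisms $\phi_i\colon X_i\to X_i'$.
Let $A$ be ample on $X'$.
By Lemma \ref{lemma CLASSES} we can choose them with $\phi_i^*A$ independent of $i$.
Their graphs then have bounded degree.

(b) Let $F_i$ be the class of a general member, and let $\mu_j$ be its multiplicities at the base points, including the infinitely near ones.
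Then $F_i$ is nef, $K_{X_i}\cdot F_i+\sum\mu_j=2g-2$ and $F_i^2=\sum\mu_j^2$.

If $g\geq2$, Lemma \ref{lemma CLASSES} makes $F_i$ independent of $i$.
The divisor in $X_i\times X_i$ swept out by pairs of points on the same member then has bounded degree, and it determines the pencil.

If $g=1$, the pencil has no base points, and Lemma \ref{lemma CLASSES} makes the ray of $F_i$ independent of $i$.
On $X$ this ray is nef, isotropic and orthogonal to $K_X$.
By the classification of surfaces it is spanned by the fibers of a genus one fibration of $X$.
A fibration is determined by its ray, so this one specializes to the given pencils.
\end{proof}

The last result of this section deals with case (2) of Theorem \ref{theorem VOLUME}.
It rests on the following form of the Mordell--Lang theorem.

\begin{lemma}\label{lemma MORDELL LANG}
Let $B$ be a smooth projective curve over $k$, and let $A$ be an abelian variety over $K=k(B)$.
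Let $y_1,\dots,y_r\in A(K)$.
Given integers $n_{ij}$, let $x\in A(K^*)$ be the point whose $i$-th component is $\sum_jn_{ij}y_{j,i}$.
Then every closed $K$-subvariety of $A$ containing $x$ has a $K$-point.
\end{lemma}
\begin{proof}
Fix a non-zero $k$-derivation $\partial$ of $K$, and extend it componentwise to $K^*$.
Let $E\to A$ be the universal vector extension.
We use two standard facts.
First, $\partial$ lifts to a derivation $D$ of $\mathcal O_E$ compatible with the group law, which induces on the cotangent space at the origin the Gauss--Manin connection of $H^1_{\mathrm{dR}}(A/K)$ (see \cite{MM} and the appendix of \cite{BP}).
Second, this connection has regular singularities and rational exponents \cite{Ka}.

For a point $e$ of $E$ over a differential field, let $\ell(e)\in\mathrm{Lie}\,E$ be its logarithmic derivative.
It is characterized by $\partial(\phi(e))=\bigl((D+\ell(e))\phi\bigr)(e)$ for all local functions $\phi$, and $\ell$ is a homomorphism.
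Lift $y_j$ to $\tilde y_j\in E(K)$, and lift $x$ to the corresponding combination $\tilde x\in E(K^*)$.
The sequence $n_j=(n_{ij})_i$ is an element of $k$.
Computing componentwise, we find that
\[
c:=\ell(\tilde x)=\sum_jn_j\,\ell(\tilde y_j)
\]
is defined over $K$.

Let $V\subset E$ be the smallest closed $K$-subvariety containing $\tilde x$.
It is geometrically irreducible by \eqref{equation REGULAR}, and its ideal is stable under $D+c$.
Translation by $\tilde x$ intertwines $D$ and $D+c$.
So the ideal of $V_0:=V_{K^*}-\tilde x$ is stable under $D$.
For every $s$, it therefore defines a horizontal subspace of $M_s\otimes K^*$, where $M_s=\mathcal O_{E,0}/\mathfrak m^s$.

The connection $M_s$ is an iterated extension of symmetric powers of $H^1_{\mathrm{dR}}(A/K)$.
Thus it extends to a vector bundle on $B$ with a logarithmic connection whose residues have rational eigenvalues.
A horizontal subspace of $M_s\otimes K^*$ is a sequence of horizontal subbundles on the curves $B_i$.
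The degree of each is minus the sum of the traces of its residues, so it is bounded.
Hence the subspace is defined over $K$.

All infinitesimal neighborhoods of the origin in the irreducible variety $V_0$ are thus defined over $K$, and so $V_0$ is too.
The locus $\{e\in E\mid V_0+e=V\}$ is then closed, defined over $K$, and contains $\tilde x$.
Therefore it contains $V$.
It is also contained in $V$, because $0\in V_0$.
So $V$ is a coset of the stabilizer of $V_0$.
Its image in $A$, which is the smallest closed $K$-subvariety containing $x$, is then a fiber of a quotient $q\colon A\to A/A'$ by an abelian subvariety, and $q(x)$ is a $K$-point.

It remains to lift $q(x)$ to $A(K)$.
By Poincar\'e reducibility, there are $\nu>0$ and a homomorphism $\iota\colon A/A'\to A$ with $q\circ\iota=\nu$.
Reducing the $n_{ij}$ modulo $\nu$, write $x=x'+\nu x''$ with $x'\in A(K)$ and $x''\in A(K^*)$.
Then $\nu q(x'')$ is a $K$-point, so $q(x'')$ is a $K$-point by \eqref{equation REGULAR}.
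The required lift is $x'+\iota(q(x''))$.
\end{proof}

\begin{proposition}\label{proposition PENCIL}
Let $X$ be Picard generic, and let $X\to B$ be a fibration with connected fibers and generic fiber $C$ of positive genus.
If the generic fiber $C_i$ of $X_i\to B_i$ has a rational function of degree $m\geq1$, then $C$ has a non-constant rational function of degree at most $m$.
\end{proposition}
\begin{proof}
Extend the line bundle of the given pencil to a line bundle $L_i$ on $X_i$.
Let $F$ be the fiber class, and choose line bundles $y_1,\dots,y_r$ on $X$ whose classes generate $F^\perp$.
As $N^1(X_i)=N^1(X)$, there is a line bundle $L$ on $X$ with $L\cdot F=m$, and
\[
L_i\equiv L+\sum_jn_{ij}y_j
\]
for some integers $n_{ij}$.
The differences of the two sides are numerically trivial, so they form a bounded sequence.
After modifying $L$, we may assume that they are trivial.

Apply Lemma \ref{lemma MORDELL LANG} to the subvariety $W^1_m(C)-L$ of the Jacobian of $C$.
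It shows that $W^1_m(C)$ has a point over $K=k(B)$.
The Brauer group of $K$ vanishes by Tsen's theorem, so this point is a line bundle on $C$ of degree $m$ with at least two independent sections.
\end{proof}

\section{Degree of irrationality in families of surfaces}\label{section IRRATIONALITY}

We can now lift primitive maps from the special fibers to the generic one.
The maps themselves may change, but their targets do not.

\begin{theorem}\label{theorem LIFT}
Let $X$ be a Picard generic surface over $k$ which is not ruled, and let $X_i\dashrightarrow Y_i$ be any sequence of primitive maps of degree $m$.
Then there is a dominant map of surfaces $X\dashrightarrow Y'$ over $k$, of degree at most $m$, such that $Y'_i$ is birational to $Y_i$.
\end{theorem}
\begin{proof}
We may assume that $X$ is minimal and that the groups $H\subset G$ do not depend on $i$.
The Galois closures are not ruled.
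Let $Z_i$ be their minimal models, on which $G$ acts biregularly.

\smallskip
\emph{Step 1. The assertion holds if $Z_i$ carries a $G$-invariant nef and big class $L_i$ with $L_i^2$ and $K_{Z_i}\cdot L_i$ bounded.}
Replacing $L_i$ by the tensor product of its conjugates, we may assume that it is a $G$-linearized line bundle.
By Reider's theorem \cite{Re}, the system $|K_{Z_i}+4L_i|$ defines a birational map.
Its image is a non-degenerate $G$-stable surface of bounded degree, so it lies in the projective space of one of finitely many representations of $G$.
These images therefore come from a possibly singular $G$-surface $Z'$ over $k$.
By Proposition \ref{proposition RIGID}(a), $Z'/H$ is birational to $X$.
We take for $Y'$ a resolution of $Z'/G$.

\smallskip
\emph{Step 2. The case $\kappa(Z_i)=2$.}
We apply Theorem \ref{theorem VOLUME}.
In case (1) we conclude by Step 1 with $L_i=K_{Z_i}$.

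In case (2), the general fiber of $X_i\dashrightarrow B_i$ is irreducible.
Otherwise, by primitivity, $\C(X_i)$ would be generated by $\C(Y_i)$ and a finite extension of $\C(B_i)$, and $X_i$ would be ruled.
By Proposition \ref{proposition RIGID}(b) we may assume that these pencils come from a pencil $X\dashrightarrow B$.
After blowing up its base points, Proposition \ref{proposition PENCIL} gives a map $X\dashrightarrow B\times\PP^1$ of degree at most $m$.

\smallskip
\emph{Step 3. The case $\kappa(Z_i)=0$.}
The lattice $H^2(Z_i,\mathbb Z)/\text{torsion}$ is unimodular of rank at most $22$.
So the discriminant of its invariant sublattice $\Lambda_i$ divides $|G|^{22}$.

If $Z_i$ has no non-zero invariant $2$-form, then $N^1(Z_i)^G=\Lambda_i$.
Otherwise $\Lambda_i$ contains the transcendental lattice of $Z_i$, and $N^1(Z_i)^G$ is its orthogonal complement in $\Lambda_i$.
In that case the transcendental lattice of $Z_i$ contains with finite index the one of $X_i$, with the form multiplied by $|H|$.
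The transcendental lattice of $X_i$ has, up to sign, the discriminant of $N^1(X_i)=N^1(X)$.

In both cases $N^1(Z_i)^G$ has bounded rank and discriminant, so it is one of finitely many lattices.
It contains an ample class.
Hence it contains a class of bounded positive square in the positive cone.
The group generated by the reflections in the $(-2)$-curves of $Z_i$ is normalized by $G$, and each of its orbits in the positive cone contains exactly one nef class.
The nef class in the orbit of an invariant class is therefore invariant, and Step 1 applies.

\smallskip
\emph{Step 4. The case $\kappa(Z_i)=1$.}
The group $G$ preserves the elliptic fibration $Z_i\to D_i$.
Put $B_i=D_i/H$ and $B_i'=D_i/G$.
The induced maps $X_i\dashrightarrow B_i$ and $Y_i\dashrightarrow B_i'$ have geometrically irreducible generic fibers, whose smooth models we call $C_i$ and $C_i'$.
The curve $C_i$ has genus one because $X_i$ is not ruled.
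By Proposition \ref{proposition RIGID}(b), we may assume that $X_i\to B_i$ comes from a fibration $X\to B$, with generic fiber $C$ over $K=k(B)$.
By primitivity, the compositum of $\C(Y_i)$ and $\C(B_i)$ is either $\C(Y_i)$ or $\C(X_i)$.

In the first case $B_i=B_i'$ and $C_i\to C_i'$ has degree $m$.
If $C_i'$ has genus zero, it is $\PP^1$ by Tsen's theorem, and we use Proposition \ref{proposition PENCIL}.
If it has genus one, it is the quotient of $C_i$ by a subgroup scheme of order $m$ of its Jacobian.
Such subgroup schemes of the Jacobian of $C$ are parameterized by a finite $K$-scheme.
So by \eqref{equation REGULAR} the maps $C_i\to C_i'$ form a bounded sequence.

In the second case $B_i\to B_i'$ has degree $m$, and $C_i$ is obtained from $C_i'$ by base change.
The curves $B_i\times_{B_i'}B_i$ have bounded degree in $B_i\times B_i$, so these covers come from a cover $B\to B'$.
Put $K'=k(B')$.
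The $C_i'$ define a curve $C^*$ over $K'^*$, with an isomorphism $C^*\otimes K^*\cong C\otimes K^*$.
The norm of an ample line bundle on $C$ is an ample line bundle on $C^*$.
By Lemma \ref{lemma TRANSLATION}, after changing the isomorphism by a translation, its pullback comes from an ample line bundle $L$ on $C$.

The descent datum defining $C^*$ now preserves the class of $L$.
So it is a point, with values in $(K\otimes_{K'}K)\otimes_{K'}K'^*$, of the scheme of isomorphisms between the two pullbacks of $(C,[L])$ to $K\otimes_{K'}K$.
This scheme is finite, since a curve of genus one has finitely many automorphisms fixing the class of an ample line bundle.
By \eqref{equation REGULAR} the descent datum is defined over $K\otimes_{K'}K$.
Hence $C$ descends to a curve $C'$ over $K'$ with $C'\otimes K'^*\cong C^*$.
We take for $Y'$ a model of the function field of $C'$.
\end{proof}

\begin{corollary}\label{corollary LIMIT}
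Let $X$ be a Picard generic surface over $k$.
If $\irr(X_i)\leq m$, then $\irr(X)\leq m$.
\end{corollary}
\begin{proof}
Suppose first that $X$ is birational to $B\times\PP^1$.
The preimage of a general line under a map $X_i\dashrightarrow\PP^2$ of degree at most $m$ is an irreducible curve of gonality at most $m$ dominating $B_i$.
So $\gon(B_i)\leq m$.
Maps $B_i\to\PP^1$ of bounded degree form a bounded sequence, whence $\irr(X)\leq\gon(B)\leq m$.

This covers the case $m=1$, and we proceed by induction on $m$.
If $X$ is not ruled, neither is $X_i$.
A map $X_i\dashrightarrow\PP^2$ of degree at most $m$ then factors through a primitive map $X_i\dashrightarrow Y_i$, of some degree $m_1\geq2$ independent of $i$, and $\irr(Y_i)\leq\lfloor m/m_1\rfloor$.
Let $X\dashrightarrow Y'$ be given by Theorem \ref{theorem LIFT}.
The surface $Y'$ is Picard generic by Lemma \ref{lemma IMAGE}.
By induction $\irr(Y')\leq\lfloor m/m_1\rfloor$, and so $\irr(X)\leq m$.
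\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem MAIN}]
Put $r=\irr(X_{\bar\eta})$.
Spreading out a map of degree $r$ shows that $\irr(X_t)\leq r$ on a non-empty open subset of $T$.
So it suffices to prove that the set
\[
\Sigma:=\{t\in T\mid \rho(X_t)=\rho(X_{\bar\eta})\text{ and }\irr(X_t)\leq r-1\}
\]
is not Zariski dense.

Suppose that it is.
Then there is an ultrafilter on $\Sigma$ containing $\Sigma\cap U$ for every non-empty open $U\subset T$.
The tautological sequence $(t)_{t\in\Sigma}$ is a $k$-point lying over the generic point of $T$.
The fiber $X$ over it is obtained from $X_{\bar\eta}$ by an extension of algebraically closed fields.
Such an extension changes neither $\rho$ nor $\irr$.
Thus $X$ is Picard generic and $\irr(X)=r$, whereas Corollary \ref{corollary LIMIT} gives $\irr(X)\leq r-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary MAIN}]
(1) By Theorem \ref{theorem MAIN}, the function $\irr$ is constant on a non-empty open subset of every irreducible subvariety of $T$.
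The claim follows by Noetherian induction.
When $p_g=0$ we have $\rho=b_2$, which is constant.

(2) In a smooth projective family over $\overline{\mathbb Q}$, some fiber over a $\overline{\mathbb Q}$-point has the Picard number of the geometric generic fiber (\cite{An}, \cite[Theorem 1.1]{MP}).
Applying this to open subsets of $T$, we see that such points are Zariski dense.
Those lying in $U$ are still dense.
\end{proof}

\begin{example}\label{example SHARP}
The closed exceptional set in Theorem \ref{theorem MAIN} is needed.
Indeed $C\times\PP^1$ has Picard number two and degree of irrationality $\gon(C)$ for every curve $C$.
The condition on the Picard number is needed too.
For $g\geq3$, the K3 surfaces with $\irr=2$ fill infinitely many divisors in the moduli space of genus $g$, while the very general one has $\irr\geq3$ \cite{BCCD}.
\end{example}

\begin{example}
Bastianelli \cite{B} proved that the symmetric square of a very general curve $C$ of genus $g$ satisfies $\irr(C^{(2)})\geq g-1$.
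The Picard number of $C^{(2)}$ is minimal whenever the Jacobian of $C$ has endomorphism ring $\mathbb Z$.
So the bound holds for all such curves in a dense Zariski open subset of $\mathcal M_g$.
In particular, it holds for some curves over number fields.
\end{example}

\begin{remark}
Theorem \ref{theorem MAIN} and Corollary \ref{corollary MAIN} also hold for the least degree of a dominant map to a ruled surface.
The proof is the same, except that the induction in Corollary \ref{corollary LIMIT} stops as soon as the surface is ruled.
\end{remark}

\end{document}
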